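\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\act}[2]{{#1}\curvearrowright{#2}}
\newcommand{\Borel}{\mathit{Borel}}
\newcommand{\Prob}{\mathit{Prob}}
\newcommand{\hRok}{h^{\mathit{Rok}}}
\newcommand{\one}{\mathbf{1}}

\title{Bilateral predictability, sofic entropy and continuous observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an action of a sofic group has non-positive sofic entropy if every continuous function is determined by its translates outside any finite normal subgroup. This removes both the amenability and the order from a theorem of Alpeev, Meyerovitch and Ryu. It also strengthens Hochman's theorem on two-sided recurrence and extends it to sofic groups. The main step holds for all countably infinite groups: a free ergodic measure of positive Rokhlin entropy admits a continuous function that is almost independent of all its other translates taken together.
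\end{abstract}

Predictability forces zero entropy even when the group is not amenable and no past is specified. In its simplest form, our result reads as follows.

\begin{thm}\label{thm:simple}
Let a countably infinite sofic group $\Gamma$ act by homeomorphisms on a compact metric space $X$. Assume that for each finite normal subgroup $N\le\Gamma$, each $f\in C(X)$ belongs to the closed unital algebra generated by $\{f\circ g:~g\in\Gamma\setminus N\}$. Then $h^\Sigma_\Gamma(X)\le 0$ for every sofic approximation $\Sigma$. If $\Gamma$ is amenable, the topological entropy is zero.
\end{thm}

For a torsion-free group the assumption says only that $f$ is determined by the functions $f\circ g$ with $g\neq 1_\Gamma$.

Earlier results require $f$ to be determined by its \emph{past}. Kami\'nski, Siemaszko and Szyma\'nski \cite{KSS1,KSS2} treated $\ZZ$. Hochman \cite{Ho1} treated $\ZZ^d$, and asked about amenable groups with a subsemigroup $S\not\ni 1_\Gamma$ as the past. After the torsion-free locally nilpotent case was settled by Huang, Jin and Ye \cite{HJY}, Alpeev, Meyerovitch and Ryu \cite{AMR} answered the question in full. Their theorem allows the past to come from any invariant random partial order, and it holds relative to a factor. They also raised the problem of going beyond amenable groups. Their proof extends the given order to an invariant random total order, and it has since been shown that this step is possible in general only for amenable groups \cite{GLM,Al}.

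We will prove a relative form of Theorem \ref{thm:simple} that contains all these results. Let $\pi:X\to Y$ be a topological factor map. Call $\act{\Gamma}{X}$ \emph{bilaterally predictable relative to $\pi$} if for each finite normal subgroup $N\le \Gamma$, each $f\in C(X)$ belongs to the closed algebra generated by
\[
\{f\circ g:~g\in\Gamma\setminus N\}\cup\{\varphi\circ\pi:~\varphi\in C(Y)\}.
\]
Predictability with respect to any invariant random order implies this property (Lemma \ref{lem:orders}).

\begin{thm}\label{thm:relative}
Let $\Gamma$ be a countably infinite group, and let $\act{\Gamma}{X}$ be bilaterally predictable relative to $\pi:X\to Y$.
\begin{enumerate}
\item[(i)] If $\mu$ is an invariant probability measure on $X$ and almost every stabilizer is finite, then $\hRok_\Gamma(X,\mu\mid\pi^{-1}\Borel(Y))=0$.
\item[(ii)] If $\Gamma$ is sofic, then $h^\Sigma_\Gamma(X)\le h^\Sigma_\Gamma(Y)$ for every sofic approximation $\Sigma$.
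\item[(iii)] If $\Gamma$ is amenable, then $h_\Gamma(X)=h_\Gamma(Y)$.
\end{enumerate}
\end{thm}

To our knowledge, (iii) is new even for $\Gamma=\ZZ$, and (ii) is new for non-amenable groups even when a semigroup past is given. The closest two-sided result is due to Hochman \cite{Ho2}. Answering a question of Weiss \cite{We}, he proved that a homeomorphism has zero entropy if every point of $X\times X$ is two-sided recurrent. Such a homeomorphism is bilaterally predictable, so his theorem follows from ours. We obtain more: every action of a sofic group with positive entropy has a topological factor with a non-trivial homoclinic pair (Corollary \ref{cor:pairs}).

The source of these statements is the following theorem. For an invariant measure $\mu$, let $\Gamma_\mu$ be the set of $g\in\Gamma$ whose fixed points form a $\mu$-null set. For a free action, $\Gamma_\mu=\Gamma\setminus\{1_\Gamma\}$. Let $h^*_\Gamma(X,\mu\mid\cA)$ be the supremum of the outer Rokhlin entropies of finite partitions relative to $\cA$ (see Section \ref{sec:prelim}). It is positive exactly when the relative Rokhlin entropy is positive, and the two agree when the latter is finite.

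\begin{thm}\label{thm:observable}
Let a countably infinite group $\Gamma$ act by homeomorphisms on a compact metric space $X$. Let $\mu$ be a non-atomic ergodic invariant probability measure and let $\cA$ be an invariant $\sigma$-algebra. Let $\bar p=(p_0,\dots,p_m)$ be a probability vector with positive entries such that $0<H(\bar p)<h^*_\Gamma(X,\mu\mid\cA)$. Then for every $\varepsilon>0$ there is a continuous function $f:X\to[0,m]$ with the following properties. It takes dyadic rational values almost everywhere, $H_\mu(f)<H(\bar p)+\varepsilon$, and
\[
\big\|\,\mu\big(f=i\mid f^{\Gamma_\mu}\vee\cA\big)-p_i\,\big\|_{L^1(\mu)}<\varepsilon\qquad\text{for } i=0,\dots,m.
\]
Here $f^{\Gamma_\mu}$ is the $\sigma$-algebra generated by $\{f\circ g:~g\in\Gamma_\mu\}$.
\end{thm}

This is an approximate continuous version of Sinai's factor theorem, whose measurable form was extended to all countably infinite groups by Seward \cite{S3}. Exact independence cannot be achieved, and $f$ cannot be taken to have finitely many values (Example \ref{ex:BH}). Theorem \ref{thm:observable} also yields an entropy formula in which no order appears (Corollary \ref{cor:formula}).

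The proofs in \cite{Ho1,AMR} approximate a partition by the level sets of a continuous function, and use that entropy given the past is continuous in the partition. Entropy given all other translates is not continuous, a phenomenon going back to Ornstein and Weiss \cite{OW}. We instead choose partitions that almost minimize a free energy, using Ekeland's variational principle \cite{Ek}. Minimality bounds the conditional probabilities at one site from below. This step is modelled on the Lanford--Ruelle theorem \cite{LR} that equilibrium states are Gibbs. The bound survives a dyadic refinement of the values, in the spirit of Hochman's variant of Urysohn's lemma \cite{Ho1}, and the limit is continuous. The one deep input to Theorem \ref{thm:observable} is Seward's generator theorem \cite{S1}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Gamma$ is a countably infinite group acting on the left, by homeomorphisms, on a compact metric space $X$. Functions are real valued, and $\Prob_\Gamma(X)$ is the set of invariant Borel probability measures. Until the end of Section \ref{sec:continuous} we fix a non-atomic ergodic $\mu\in\Prob_\Gamma(X)$. Relations between $\sigma$-algebras are understood modulo null sets.

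For a countable partition $\alpha$ and $F\subset\Gamma$, let $\alpha^F$ be the $\sigma$-algebra generated by the partitions $g^{-1}\alpha$, $g\in F$. A function with countably many values almost everywhere is identified with its partition into level sets. A set $E$ is identified with the partition $\{E,X\setminus E\}$. We write $H(\bar p)$ for the Shannon entropy of a probability vector, and $H(t)=H(t,1-t)$. We will use Gibbs' inequality in the following form. If $\theta=\{E_0,\dots,E_k\}$ is a partition and $q_0,\dots,q_k\ge0$ are $\cG$-measurable functions with sum $1$, then
\begin{equation}\label{eq:gibbs}
H_\mu(\theta\mid\cG)\le-\sum_i\int_{E_i}\log q_i\,d\mu .
\end{equation}

Let $\cG$ be an invariant $\sigma$-algebra. The \emph{outer Rokhlin entropy} of a finite partition $\xi$ relative to $\cG$ is
\[
h(\xi\mid\cG)=\inf\{H_\mu(\gamma\mid\cG):~\gamma\text{ a countable partition},\ \xi\subset\gamma^\Gamma\vee\cG\}.
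\]
Replacing $\xi$ by $\Borel(X)$ gives the \emph{relative Rokhlin entropy} $\hRok_\Gamma(X,\mu\mid\cG)$. For a non-ergodic measure one first adjoins the invariant sets to $\cG$. We put
\[
h^*_\Gamma(X,\mu\mid\cG)=\sup\{h(\xi\mid\cG):~\xi\text{ a finite partition}\}.
\]

\begin{thm}[Seward {\cite[Theorem 1.1]{S1}}]\label{thm:seward}
Let $\Gamma$ act ergodically, not necessarily freely, on a non-atomic standard probability space $(Z,\kappa)$, preserving $\kappa$. Let $\cG$ be an invariant $\sigma$-algebra. If $\bar p$ is a probability vector with $\hRok_\Gamma(Z,\kappa\mid\cG)<H(\bar p)$, then some partition $\alpha$ with distribution $\bar p$ satisfies $\alpha^\Gamma\vee\cG=\Borel(Z)$.
\end{thm}

The next lemma collects the consequences that we need.

\begin{lem}\label{lem:outer}
Let $\xi$ be a finite partition, let $\cG,\cG'$ be invariant $\sigma$-algebras, and let $\bar p$ be a finite probability vector.
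\begin{enumerate}
\item[(a)] If $h(\xi\mid\cG)<H(\bar p)$, then $\xi\subset\alpha^\Gamma\vee\cG$ for some partition $\alpha$ with distribution $\bar p$.
\item[(b)] If $\alpha$ is a finite partition and $\cG'\subset\alpha^\Gamma\vee\cG$, then
\[h(\xi\mid\cG)\le h(\xi\mid\cG')+H_\mu(\alpha\mid\cG).\]
\item[(c)] If $H(\bar p)\le h(\xi\mid\cG)$ and $\varepsilon>0$, then some partition $\zeta$ with distribution $\bar p$ satisfies
\[h(\xi\mid\zeta^\Gamma\vee\cG)\le h(\xi\mid\cG)-H(\bar p)+\varepsilon.\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take $\gamma$ with $\xi\subset\gamma^\Gamma\vee\cG$ and $H_\mu(\gamma\mid\cG)<H(\bar p)$. After joining $\gamma$ with an infinite partition of very small entropy, we may assume that it has infinitely many pieces of positive measure. The factor defined by $\gamma^\Gamma\vee\cG$ is then ergodic and infinite, hence non-atomic. Apply Theorem \ref{thm:seward} to this factor.

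(b) Let $\varepsilon>0$. By (a) there is a finite partition $\gamma$ with $\xi\subset\gamma^\Gamma\vee\cG'$ and $H_\mu(\gamma)\le h(\xi\mid\cG')+\varepsilon$. Then $\xi\subset(\gamma\vee\alpha)^\Gamma\vee\cG$ and $H_\mu(\gamma\vee\alpha\mid\cG)\le H_\mu(\gamma)+H_\mu(\alpha\mid\cG)$.

(c) Choose a finite probability vector $\bar q$ with $H(\bar q)=h(\xi\mid\cG)-H(\bar p)+\varepsilon$, and apply (a) to the product vector $\bar p\times\bar q$. We obtain partitions $\zeta$ and $\omega$, with distributions $\bar p$ and $\bar q$, such that $\xi\subset\omega^\Gamma\vee\zeta^\Gamma\vee\cG$. Hence $h(\xi\mid\zeta^\Gamma\vee\cG)\le H(\bar q)$.
\end{proof}

Clearly $h^*_\Gamma(X,\mu\mid\cG)\le\hRok_\Gamma(X,\mu\mid\cG)$. Equality holds when the right side is finite, by \cite[Theorem 1.7]{AS}. Moreover,
\begin{equation}\label{eq:hstar}
h^*_\Gamma(X,\mu\mid\cG)=0\quad\Longrightarrow\quad\hRok_\Gamma(X,\mu\mid\cG)=0.
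\end{equation}
To see this, take finite partitions $\xi_1,\xi_2,\dots$ that together generate $\Borel(X)$. Lemma \ref{lem:outer}(a) gives $\gamma_n$ with $\xi_n\subset\gamma_n^\Gamma\vee\cG$ and $H_\mu(\gamma_n)<2^{-n}\varepsilon$. The join of the $\gamma_n$ is, modulo a null set, a countable relative generator of entropy at most $\varepsilon$.

Two classical facts will be used in Section \ref{sec:continuous}. The first is the insertion theorem of Hahn, Kat\v{e}tov and Tong \cite{To}: if $l\le u$ are functions on $X$, with $l$ upper semicontinuous and $u$ lower semicontinuous, then $l\le\varphi\le u$ for some continuous $\varphi$. The second is the following.

\begin{thm}[Ekeland \cite{Ek}]\label{thm:ekeland}
Let $G$ be a continuous function, bounded below, on a complete metric space $(M,d)$. Let $\varepsilon,\lambda>0$ and suppose that $G(v)\le\inf G+\varepsilon$. Then there is $v'\in M$ with $d(v,v')\le\varepsilon/\lambda$ such that $G(v')\le G(z)+\lambda\, d(z,v')$ for all $z\in M$.
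\end{thm}

\section{Sparse sets that carry entropy}\label{sec:sparse}

We are going to perturb a partition on a small set. The perturbation should store information that was not available before, and the modified sites should rarely be near each other. The lemma below supplies such a set. Part (c) rests on the observation that correlated translates lower Rokhlin entropy, which is also used in \cite{S2}.

\begin{lem}\label{lem:sparse}
Let $\xi$ be a finite partition, let $\cG$ be an invariant $\sigma$-algebra with $h(\xi\mid\cG)>0$, and let $B$ be a Borel set. For every sufficiently small $\eta>0$ there is a Borel set $E$ with $\mu(E)=\eta$ such that
\begin{enumerate}
\item[(a)] $h(\xi\mid E^\Gamma\vee\cG)\le h(\xi\mid\cG)-H(\eta)+\eta^2$;
\item[(b)] $\mu(E\cap B)\le\eta\,\mu(B)+\eta^2$;
\item[(c)] $\mu(E\cap g^{-1}E)\le 3\eta\big/\log\frac{1-\eta}{\eta}$ for every $g\in\Gamma_\mu$.
\end{enumerate}
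\end{lem}

\begin{proof}
Let $\eta<1/4$ satisfy $H(\eta)\le h(\xi\mid\cG)$. Lemma \ref{lem:outer}(c) gives a set $E$ of measure $\eta$ with property (a), and every translate of $E$ has property (a) as well. Consider the closed convex hull of $\{\one_{gE}:~g\in\Gamma\}$ in $L^2(\mu)$. Its element of least norm is invariant, so by ergodicity it is the constant $\eta$. Thus $\inf_g\mu(gE\cap B)\le\eta\mu(B)$. Replacing $E$ by a translate, we obtain (b).

We now deduce (c) from (a). Fix $g\in\Gamma_\mu$ and put $S=E\cap g^{-1}E$. Choose a Borel set $D\subset S$ with $D\cap gD=\emptyset$ that is maximal modulo null sets. Since $g$ moves almost every point, every set of positive measure has a subset $D'$ of positive measure with $D'\cap gD'=\emptyset$. Maximality therefore gives $S\subset D\cup gD\cup g^{-1}D$ modulo a null set. So $d=\mu(D)$ satisfies $\mu(S)\le3d$.

Both $D$ and $gD$ lie in $E$. Let $\alpha$ be the partition whose pieces are $D$, $E\setminus(D\cup gD)$, and the remainder of $X$. Then $E\in\alpha^\Gamma$. The first two pieces have total measure $\eta-d$, so $H_\mu(\alpha)\le H(\eta-d)+\eta\log2$. On the other hand, (a) and Lemma \ref{lem:outer}(b) give $H_\mu(\alpha)\ge H(\eta)-\eta^2$. By concavity of $H$,
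\[
d\log\frac{1-\eta}{\eta}\le H(\eta)-H(\eta-d)\le\eta\log2+\eta^2\le\eta. \qedhere
\]
\end{proof}

\section{Stable observables and the one-site inequality}\label{sec:stable}

This section introduces the free energy and derives a first order condition for its approximate minimizers. Fix an invariant $\sigma$-algebra $\cA$, a finite partition $\xi$, and a probability vector $\bar p=(p_0,\dots,p_m)$ with positive entries and $m\ge1$. Let
\[L_n=2^{-n}\ZZ\cap[0,m].\]

A \emph{frame of level $n$} is a triple $\Lambda=(w,l,u)$ consisting of
\begin{enumerate}
\item a weight $w:L_n\to(0,1]$ with $w(i)=p_i$ for $i=0,\dots,m$;
\item functions $l,u:X\to L_n$ with $l\le u$, where $l$ is upper semicontinuous and $u$ is lower semicontinuous.
\end{enumerate}
Let $\cP_\Lambda$ be the set of Borel functions $\beta:X\to L_n$ with $l\le\beta\le u$, taken modulo null sets. This is a complete metric space for the $L^1$ distance, and on it
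\[
2^{-n}\mu(\beta\ne\gamma)\le\|\beta-\gamma\|_1\le m\,\mu(\beta\neq\gamma).
\]
The \emph{free energy} of $\beta\in\cP_\Lambda$ is
\[
\Psi_\Lambda(\beta)=h(\xi\mid\beta^\Gamma\vee\cA)-\int\log w(\beta)\,d\mu .
\]
It is non-negative. It is also continuous on $\cP_\Lambda$: by Lemma \ref{lem:outer}(b), its first term changes by at most $H_\mu(\beta\mid\gamma)+H_\mu(\gamma\mid\beta)$ when $\beta$ is replaced by $\gamma$.

For $s\ge0$, call $\beta\in\cP_\Lambda$ \emph{$s$-stable} if
\[
\Psi_\Lambda(\beta)\le\Psi_\Lambda(\gamma)+s\|\gamma-\beta\|_1\qquad\text{for all }\gamma\in\cP_\Lambda .
\]
Where $\beta=u$, the frame does not allow us to raise $\beta$. We measure this obstruction by the \emph{defect}
\[
\Delta_\Lambda(\beta)=\sum_{a\in L_n,\ a<m}\frac{2\sqrt{\mu(\beta=u=a)}}{w(a)} .
\]

\begin{prop}[The one-site inequality]\label{prop:onesite}
Let $\beta\in\cP_\Lambda$ be $s$-stable, with $h(\xi\mid\beta^\Gamma\vee\cA)>0$. For all integers $0\le i<j\le m$ and all $R\in\beta^{\Gamma_\mu}\vee\cA$,
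\[
\frac{\mu(R\cap\{\beta=i\})}{p_i}\le e^{sm}\left(\frac{\mu(R\cap\{\beta=j\})}{p_j}+\Delta_\Lambda(\beta)\right).
\]
\end{prop}

The level of the frame enters this estimate only through the defect. This is what will let us pass to a limit.

We need some notation for the proof. Given a finite set $F\subset\Gamma_\mu$, a set $W\in\Borel(\RR^F)\otimes\cA$ and a Borel function $\gamma$, put
\[
R_W(\gamma)=\{x\in X:~((\gamma(gx))_{g\in F},\,x)\in W\}.
\]
As $F$ and $W$ vary, these sets form an algebra that generates $\gamma^{\Gamma_\mu}\vee\cA$. Also,
\begin{equation}\label{eq:cyl}
\mu\big(R_W(\gamma)\,\triangle\,R_W(\gamma')\big)\le|F|\,\mu(\gamma\ne\gamma').
\end{equation}
We first compare two adjacent values.

\begin{lem}\label{lem:adjacent}
Let $\beta$ and $R$ be as in Proposition \ref{prop:onesite}, and let $a<b$ be consecutive elements of $L_n$. Put $B=\{\beta=u=a\}$ and $\rho=e^{s(b-a)}w(a)/w(b)$. Then
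\[
\mu(R\cap\{\beta=a\})\le\rho\,\mu(R\cap\{\beta=b\})+2\sqrt{\mu(B)} .
\]
\end{lem}

\begin{proof}
By approximation we may assume that $R=R_W(\beta)$ for some $F$ and $W$. For $c\in\{a,b\}$ write $C_c(\gamma)=R_W(\gamma)\cap\{\gamma=c\}$. Fix $t\in(0,1]$ and put $\cG=\beta^\Gamma\vee\cA$. For small $\eta$ let $E$ be given by Lemma \ref{lem:sparse}. All asymptotic notation below refers to $\eta\to0$, with the other data fixed.

Let $D=E\cap\bigcup_{g\in F}g^{-1}E$. By Lemma \ref{lem:sparse}(c), $\mu(D)=o(\eta)$. Define a partition $\theta=\{E_0,E_1,E_2\}$ by
\[
E_0=X\setminus E,\qquad E_1=(E\cap C_a(\beta))\setminus(B\cup D),\qquad E_2=E\setminus E_1 .
\]
Let $\beta'$ be equal to $b$ on $E_1$ and to $\beta$ elsewhere. On $E_1$ we have $\beta=a<u$, hence $b\le u$. So $\beta'\in\cP_\Lambda$. Put $\cG'=(\beta')^\Gamma\vee\cA$. Both $\beta$ and $E$ are determined by $\beta'$ and $\theta$. Hence Lemma \ref{lem:outer}(b) and Lemma \ref{lem:sparse}(a) give
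\begin{equation}\label{eq:gain}
h(\xi\mid\cG')\le h(\xi\mid E^\Gamma\vee\cG)+H_\mu(\theta\mid\cG')\le h(\xi\mid\cG)-H(\eta)+H_\mu(\theta\mid\cG')+\eta^2 .
\end{equation}

We next estimate $H_\mu(\theta\mid\cG')$. If $x\in E\setminus D$, then $gx\notin E$ for all $g\in F$. So such a point lies in $R_W(\beta')$ if and only if it lies in $R_W(\beta)$. It follows that
\begin{equation}\label{eq:incl}
E_1\subset C_b(\beta'),\qquad E_2\cap C_a(\beta')\subset D\cup(E\cap B).
\end{equation}
For the second inclusion, note that a point of $(E_2\setminus D)\cap C_a(\beta')$ lies in $C_a(\beta)$ and not in $E_1$, so it lies in $B$. Consider the $\cG'$-measurable functions
\[
q_1=\eta\rho\,\one_{C_b(\beta')},\qquad q_2=\eta\big(1-(1-t)\one_{C_a(\beta')}\big),\qquad q_0=1-q_1-q_2,
\]
which are non-negative for small $\eta$. By \eqref{eq:cyl}, $\mu(C_c(\beta'))=\mu(C_c(\beta))+O(\eta)$ for $c\in\{a,b\}$. Using this, \eqref{eq:incl} and Lemma \ref{lem:sparse}(b), we get
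\begin{align*}
-\int_{E_1}\log q_1\,d\mu&=\mu(E_1)\log\tfrac1\eta-\mu(E_1)\log\rho,\\
-\int_{E_2}\log q_2\,d\mu&\le\mu(E_2)\log\tfrac1\eta+\eta\,\mu(B)\log\tfrac1t+o(\eta),\\
-\int_{E_0}\log q_0\,d\mu&\le\int(q_1+q_2)\,d\mu+O(\eta^2)\\
&=\eta\big(1+\rho\,\mu(C_b(\beta))-(1-t)\mu(C_a(\beta))\big)+O(\eta^2).
\end{align*}
By \eqref{eq:gibbs}, the sum of these three bounds is at least $H_\mu(\theta\mid\cG')$. Since $H(\eta)=\eta\log\frac1\eta+\eta+O(\eta^2)$, substituting in \eqref{eq:gain} yields
\begin{multline*}
h(\xi\mid\cG')-h(\xi\mid\cG)+\mu(E_1)\log\rho\\
\le\eta\Big(\rho\,\mu(C_b(\beta))-(1-t)\mu(C_a(\beta))+\mu(B)\log\tfrac1t\Big)+o(\eta).
\end{multline*}
By the choice of $\rho$, the left side equals $\Psi_\Lambda(\beta')-\Psi_\Lambda(\beta)+s\|\beta'-\beta\|_1$. This is non-negative because $\beta$ is $s$-stable. Dividing by $\eta$ and letting $\eta\to0$, we obtain
\[
\mu(C_a(\beta))\le\rho\,\mu(C_b(\beta))+t+\mu(B)\log\tfrac1t .
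\]
If $\mu(B)=0$, let $t\to0$. Otherwise take $t=\sqrt{\mu(B)}$ and use $t\log\frac1t\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:onesite}]
For $a\in L_n$ put $M(a)=e^{sa}\mu(R\cap\{\beta=a\})/w(a)$. Multiplying the conclusion of Lemma \ref{lem:adjacent} by $e^{sa}/w(a)$ gives
\[
M(a)\le M(a+2^{-n})+e^{sm}\,\frac{2\sqrt{\mu(\beta=u=a)}}{w(a)} .
\]
Summing over $a\in L_n\cap[i,j)$ gives $M(i)\le M(j)+e^{sm}\Delta_\Lambda(\beta)$. The claim follows because $1\le e^{si}\le e^{sj}\le e^{sm}$.
\end{proof}

\section{From stable observables to a continuous function}\label{sec:continuous}

We keep the notation of the previous section and prove Theorem \ref{thm:observable}. Two operations will alternate. One adds midpoints to the set of values, and the other brings $l$ and $u$ closer together. After each of them, stability is restored by the following lemma.

\begin{lem}\label{lem:restore}
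Let $0\le s<s'$ and $\varepsilon>0$. Suppose that $v\in\cP_\Lambda$ satisfies
\[\Psi_\Lambda(v)\le\Psi_\Lambda(\gamma)+s\|\gamma-v\|_1+\varepsilon\qquad\text{for all }\gamma\in\cP_\Lambda.\]
Then there is an $s'$-stable $\beta'\in\cP_\Lambda$ with $\|\beta'-v\|_1\le\varepsilon/(s'-s)$.
\end{lem}

\begin{proof}
Apply Theorem \ref{thm:ekeland} to $G(\gamma)=\Psi_\Lambda(\gamma)+s\|\gamma-v\|_1$ with $\lambda=s'-s$. We get $\beta'$ within the required distance of $v$ such that, for all $\gamma\in\cP_\Lambda$,
\[
\Psi_\Lambda(\beta')+s\|\beta'-v\|_1\le\Psi_\Lambda(\gamma)+s\|\gamma-v\|_1+(s'-s)\|\gamma-\beta'\|_1 .
\]
By the triangle inequality, $\beta'$ is $s'$-stable.
\end{proof}

In the next two lemmas, $\Lambda=(w,l,u)$ is a frame of level $n$ and $\beta\in\cP_\Lambda$ is $s$-stable. The numbers $s'>s$ and $\delta>0$ are arbitrary.

\begin{lem}\label{lem:refine}
There are a frame $\Lambda'=(w',l,u)$ of level $n+1$ and an $s'$-stable $\beta'\in\cP_{\Lambda'}$ such that $\mu(\beta'\ne\beta)<\delta$ and $\Delta_{\Lambda'}(\beta')<\Delta_\Lambda(\beta)+\delta$.
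\end{lem}

\begin{proof}
Extend $w$ to $w'$ by giving every element of $L_{n+1}\setminus L_n$ the same small weight $\tau$. Put $w_{\min}=\min_{L_n}w$.

Given $\gamma'\in\cP_{\Lambda'}$, let $\gamma$ be $\gamma'$ rounded down to $L_n$. Since $l$ takes values in $L_n$, we have $\gamma\in\cP_\Lambda$. Let $d=\mu(\gamma\ne\gamma')$. The function $\gamma'$ is determined by $\gamma$ and the set $\{\gamma\neq\gamma'\}$. So Lemma \ref{lem:outer}(b) gives
\[
\Psi_\Lambda(\gamma)\le\Psi_{\Lambda'}(\gamma')+H(d)-d\log(w_{\min}/\tau).
\]
Also $\|\gamma-\beta\|_1\le\|\gamma'-\beta\|_1+d$. Put $T=\log(w_{\min}/\tau)-s$. Stability of $\beta$ now gives
\[
\Psi_{\Lambda'}(\beta)=\Psi_\Lambda(\beta)\le\Psi_{\Lambda'}(\gamma')+s\|\gamma'-\beta\|_1+H(d)-dT .
\]
For every $d\in[0,1]$ we have $H(d)-dT\le\log(1+e^{-T})\le\tau e^s/w_{\min}$. Therefore Lemma \ref{lem:restore}, with $v=\beta$, gives an $s'$-stable $\beta'\in\cP_{\Lambda'}$ with $\mu(\beta'\ne\beta)\to0$ as $\tau\to0$.

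Because $u$ takes values in $L_n$, the terms of $\Delta_{\Lambda'}(\beta')$ indexed by $L_{n+1}\setminus L_n$ vanish. In the other terms the weights do not depend on $\tau$. Hence $\Delta_{\Lambda'}(\beta')\to\Delta_\Lambda(\beta)$ as $\tau\to0$.
\end{proof}

\begin{lem}\label{lem:narrow}
There are a frame $\Lambda'=(w,l',u')$ of level $n$ and an $s'$-stable $\beta'\in\cP_{\Lambda'}$ such that
\[
l\le l'\le u'\le u,\quad u'-l'\le2^{1-n},\quad \mu(\beta'\ne\beta)<\delta,\quad \Delta_{\Lambda'}(\beta')<\Delta_\Lambda(\beta)+\delta .
\]
\end{lem}

\begin{proof}
Choose compact sets $K_a\subset\{\beta=a\}$, $a\in L_n$, whose union $K$ has measure greater than $1-\tau$, where $\tau$ is small. Let $\tilde l$ and $\tilde u$ be equal to $\beta$ on $K$, and to $l$ and $u$ respectively off $K$. For every real $c$ the sets
\[
\{\tilde l\ge c\}=\{l\ge c\}\cup\bigcup_{a\ge c}K_a,\qquad\{\tilde u\le c\}=\{u\le c\}\cup\bigcup_{a\le c}K_a
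\]
are closed. By the insertion theorem there is a continuous $\varphi$ with $\tilde l\le\varphi\le\tilde u$. Thus $l\le\varphi\le u$ everywhere, and $\varphi=\beta$ on $K$.

Write $\lfloor\cdot\rfloor$ and $\lceil\cdot\rceil$ for rounding down and up to $L_n$, and set
\[
l'=\lfloor\varphi\rfloor,\qquad u'=\min\big(u,\ \lceil\varphi\rceil+2^{-n}\big).
\]
Then $\Lambda'=(w,l',u')$ is a frame, $l\le l'\le\varphi\le u'\le u$, and $u'-l'\le2^{1-n}$. Moreover $\cP_{\Lambda'}\subset\cP_\Lambda$, and $\Psi_{\Lambda'}$ is the restriction of $\Psi_\Lambda$.

The function $v=l'$ belongs to $\cP_{\Lambda'}$ and agrees with $\beta$ on $K$. For $\gamma\in\cP_{\Lambda'}$, stability of $\beta$ gives
\[
\Psi_\Lambda(v)\le\Psi_\Lambda(\gamma)+s\|\gamma-v\|_1+\Big(|\Psi_\Lambda(v)-\Psi_\Lambda(\beta)|+s\|v-\beta\|_1\Big).
\]
The expression in parentheses tends to $0$ with $\tau$, by continuity of $\Psi_\Lambda$. So Lemma \ref{lem:restore} gives an $s'$-stable $\beta'\in\cP_{\Lambda'}$ with $\mu(\beta'\ne\beta)\to0$ as $\tau\to0$.

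On $K$ we have $u'=\min(u,\beta+2^{-n})$, so there $u'=\beta$ only if $u=\beta$. Consequently
\[
\{\beta'=u'=a\}\subset\{\beta=u=a\}\cup(X\setminus K)\cup\{\beta'\ne\beta\}
\]
for each $a\in L_n$. The weight has not changed, so the bound on the defect holds for small $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:observable}]
Choose a finite partition $\xi$ with $h_0:=h(\xi\mid\cA)>H(\bar p)$. Fix $\delta\in(0,1)$ with $H(\bar p)+\delta<h_0$, and numbers $0<s_0<s_1<\dots<\delta$. We construct frames $\Lambda_n=(w_n,l_n,u_n)$ of level $n$ and $s_n$-stable functions $\beta_n\in\cP_{\Lambda_n}$ such that for $n\ge0$
\begin{equation}\label{eq:open}
\Delta_{\Lambda_n}(\beta_n)<\delta,\qquad H_\mu(\beta_n)<H(\bar p)+\delta,\qquad\max_{0\le i\le m}|\mu(\beta_n=i)-p_i|<\delta,
\end{equation}
and for $n\ge1$
\begin{equation}\label{eq:nested}
l_{n-1}\le l_n\le u_n\le u_{n-1},\qquad u_n-l_n\le2^{1-n},\qquad\mu(\beta_n\ne\beta_{n-1})<2^{-n}.
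\end{equation}

Start with $w_0(i)=p_i$, $l_0=0$ and $u_0=m$. For this frame the defect vanishes identically. By Lemma \ref{lem:outer}(b) and \eqref{eq:gibbs}, every $\gamma\in\cP_{\Lambda_0}$ satisfies
\[
\Psi_{\Lambda_0}(\gamma)\ge h_0-H_\mu(\gamma)-\int\log w_0(\gamma)\,d\mu\ge h_0.
\]
By Lemma \ref{lem:outer}(c), there are functions $v\in\cP_{\Lambda_0}$ with distribution $\bar p$ for which $\Psi_{\Lambda_0}(v)$ is arbitrarily close to $h_0$. Lemma \ref{lem:restore} with $s=0$ then gives an $s_0$-stable $\beta_0$ whose distribution is as close to $\bar p$ as we wish. In particular we can arrange \eqref{eq:open} for $n=0$.

To pass from $n$ to $n+1$, apply Lemma \ref{lem:refine} and then Lemma \ref{lem:narrow}, raising the stability constant first to $(s_n+s_{n+1})/2$ and then to $s_{n+1}$. All functions involved take values in the finite set $L_{n+1}$, and the inequalities in \eqref{eq:open} are strict. So \eqref{eq:open} and \eqref{eq:nested} hold at stage $n+1$ if the errors in the two lemmas are chosen small enough.

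By \eqref{eq:nested}, the sequences $(l_n)$ and $(u_n)$ converge uniformly to one function $f:X\to[0,m]$. It is a uniform limit of upper semicontinuous functions and also of lower semicontinuous functions, so it is continuous. We have $\beta_n\to f$, and by the Borel--Cantelli lemma the sequence $\beta_n(x)$ is eventually constant for almost every $x$. Hence $f$ is dyadic almost everywhere and $\mu(\beta_n\ne f)\to0$. Fatou's lemma and \eqref{eq:open} give
\[
H_\mu(f)\le H(\bar p)+\delta,\qquad|\mu(f=i)-p_i|\le\delta\quad(0\le i\le m).
\]

Lemma \ref{lem:outer}(b) shows that $h(\xi\mid\beta_n^\Gamma\vee\cA)\ge h_0-H_\mu(\beta_n)>0$. So Proposition \ref{prop:onesite} applies to each $\beta_n$. Apply it with $R=R_W(\beta_n)$ and let $n\to\infty$, using \eqref{eq:cyl}. For integers $0\le i<j\le m$ we obtain
\begin{equation}\label{eq:limit}
\frac{\mu(R\cap\{f=i\})}{p_i}\le e^{\delta m}\left(\frac{\mu(R\cap\{f=j\})}{p_j}+\delta\right)
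\end{equation}
whenever $R=R_W(f)$. By approximation, \eqref{eq:limit} holds for every $R$ in $\cR:=f^{\Gamma_\mu}\vee\cA$.

Put $r_i=\mu(f=i\mid\cR)/p_i$. In the rest of the proof the implied constants depend only on $\bar p$. We know that $\int r_i\,d\mu=1+O(\delta)$. Taking $R=\{r_i>r_j\}$ in \eqref{eq:limit} gives $\int(r_i-r_j)_+\,d\mu=O(\delta)$ for $i<j$. Since $\int(r_i-r_j)\,d\mu=O(\delta)$, it follows that $\|r_i-r_j\|_1=O(\delta)$ for all $i$ and $j$. Finally,
\[
r_i-1=\sum_{j=0}^m p_j(r_i-r_j)-\mu(f\notin\ZZ\mid\cR),
\]
and $\mu(f\notin\ZZ)=O(\delta)$. So $\|r_i-1\|_1=O(\delta)$, and it remains to take $\delta$ small.
\end{proof}

One consequence is a counterpart of the Kieffer--Pinsker formula of \cite{AMR}, with the past replaced by all of $\Gamma\setminus\{1_\Gamma\}$. For stationary processes, the conditional entropy that appears in it is known as erasure entropy \cite{VW}.

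\begin{cor}\label{cor:formula}
Let $\mu\in\Prob_\Gamma(X)$ be ergodic and essentially free, and let $\cA$ be an invariant $\sigma$-algebra. Then
\[
h^*_\Gamma(X,\mu\mid\cA)\le\sup\big\{H_\mu\big(f\mid f^{\Gamma\setminus\{1_\Gamma\}}\vee\cA\big):~f\in C(X),\ H_\mu(f)<\infty\big\}.
\]
If $\Gamma$ is amenable, both sides equal the relative Kolmogorov--Sinai entropy $h_\Gamma(X,\mu\mid\cA)$.
\end{cor}

\begin{proof}
Let $f$ be given by Theorem \ref{thm:observable}, and let $\cR=f^{\Gamma\setminus\{1_\Gamma\}}\vee\cA$. Then
\[
H_\mu(f\mid\cR)\ge-\sum_{i=0}^m\int\mu(f=i\mid\cR)\log\mu(f=i\mid\cR)\,d\mu,
\]
and the right side tends to $H(\bar p)$ as $\varepsilon\to0$. Since $H(\bar p)$ can be any number between $0$ and $h^*_\Gamma(X,\mu\mid\cA)$, the inequality follows.

Now let $\Gamma$ be amenable. By the Kolmogorov--Sinai theorem, the relative Kolmogorov--Sinai entropy of a finite partition $\xi$ is at most $h(\xi\mid\cA)$. So $h_\Gamma(X,\mu\mid\cA)\le h^*_\Gamma(X,\mu\mid\cA)$. In the other direction, the chain rule gives
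\[
|F|\,H_\mu(f\mid f^{\Gamma\setminus\{1_\Gamma\}}\vee\cA)\le H_\mu(f^F\mid\cA)
\]
for every finite $F\subset\Gamma$. Hence the supremum is at most $h_\Gamma(X,\mu\mid\cA)$.
\end{proof}

\begin{remark}
In particular, a free ergodic action of positive Rokhlin entropy has a partition of finite entropy that is not measurable with respect to its other translates. Such an action is therefore not measure-theoretically predictable for any invariant random order. This is \cite[Proposition 3.6]{AMR}, and \cite[Question 3.7]{AMR} asks for a proof that avoids Seward's Bernoulli factor theorem. The argument above is such a proof, although it does use his generator theorem.
\end{remark}

\section{Bilaterally predictable actions have non-positive entropy}\label{sec:predictable}

We now prove Theorem \ref{thm:relative}. Theorem \ref{thm:simple} is the case in which $Y$ is a point. First we check that the results of \cite{AMR} are included.

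An invariant random order is a probability measure $\nu$ on the strict partial orders of $\Gamma$ that is invariant under the action defined by $a\,(g\cdot\prec)\,b\Leftrightarrow ag\prec bg$. The action $\act{\Gamma}{X}$ is \emph{$\nu$-predictable relative to $\pi$} if, for each $f\in C(X)$ and $\nu$-almost every $\prec$, the function $f$ lies in the closed algebra generated by $\{f\circ g:~g\prec1_\Gamma\}$ and $C(Y)\circ\pi$. A subsemigroup $S\not\ni1_\Gamma$ corresponds to the deterministic order $a\prec b\Leftrightarrow ab^{-1}\in S$.

\begin{lem}\label{lem:orders}
If $\act{\Gamma}{X}$ is $\nu$-predictable relative to $\pi$ for some invariant random order $\nu$, then it is bilaterally predictable relative to $\pi$.
\end{lem}

\begin{proof}
Let $N$ be a finite subgroup. Every order has a minimal element in $N$, and by invariance all elements of $N$ are equally likely to be minimal. So with probability at least $1/|N|$ the set $\{g:~g\prec1_\Gamma\}$ is disjoint from $N$. Given $f$, choose an order with this property for which $f$ is predicted.
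\end{proof}

We will use the following known facts. The first three are from Alpeev and Seward \cite[Corollaries 1.3 and 1.4, Theorem 1.11(ii)]{AS}.
\begin{enumerate}
\item[(R1)] Rokhlin entropy relative to a countably generated invariant $\sigma$-algebra is the integral of its values on the ergodic components.
\item[(R2)] For an aperiodic action, the Rokhlin entropy relative to $\cG$ is the infimum of $H(\alpha)$ over countable partitions $\alpha$ such that $\alpha^\Gamma\vee\cG$ is the full $\sigma$-algebra.
\item[(R3)] If a factor of a free ergodic action has infinite stabilizers, then its $\sigma$-algebra is contained in $\alpha^\Gamma$ for partitions $\alpha$ of arbitrarily small entropy.
\end{enumerate}
For a sofic group with a sofic approximation $\Sigma$ we also need the following.
\begin{enumerate}
\item[(S1)] We have $h^\Sigma_\Gamma(X)=\sup\{h^\Sigma_\Gamma(X,\mu):~\mu\in\Prob_\Gamma(X)\}$ \cite{KL1}. For amenable $\Gamma$ this is the usual topological entropy \cite{KL2}.
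\item[(S2)] If $\pi:(X,\mu)\to(Y,\pi_*\mu)$ is a factor map and $\alpha^\Gamma\vee\pi^{-1}\Borel(Y)=\Borel(X)$, then $h^\Sigma_\Gamma(X,\mu)\le h^\Sigma_\Gamma(Y,\pi_*\mu)+H_\mu(\alpha)$. See \cite{Ha,AS}, or \cite[Proposition 5.3]{AMR}.
\item[(S3)] Taking the product with the uniform Bernoulli shift on $\{0,1\}^\Gamma$ adds $\log2$ to the sofic entropy of a measure preserving action. See \cite[Theorem 8.1]{Bo} and \cite{Au}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:relative}]
Put $\cA=\pi^{-1}\Borel(Y)$.

(i) By (R1) we may assume that $\mu$ is ergodic. Almost every orbit is infinite, so $\mu$ is non-atomic. The stabilizer of a $\mu$-random point is a finite subgroup, and there are only countably many finite subgroups. By ergodicity its law is carried by one conjugacy class. By invariance the law is uniform on this class, so the class is finite. The union of the subgroups in the class is a finite conjugation invariant set of torsion elements. By Dietzmann's lemma \cite[14.5.7]{Ro}, it generates a finite normal subgroup $N$. By construction, $\Gamma\setminus N\subset\Gamma_\mu$.

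Bilateral predictability now implies that every $f\in C(X)$ is measurable with respect to $f^{\Gamma_\mu}\vee\cA$. Suppose that $\hRok_\Gamma(X,\mu\mid\cA)>0$. By \eqref{eq:hstar} we can apply Theorem \ref{thm:observable} with $\bar p=(p,1-p)$ for some small $p\in(0,1/2)$, and with $\varepsilon=p$. For the resulting $f$, the function $\mu(f=0\mid f^{\Gamma_\mu}\vee\cA)$ takes only the values $0$ and $1$. Its $L^1$ distance from $p$ is therefore at least $p$, which is a contradiction.

(ii) As in \cite[Section 5]{AMR}, we make the action free by taking a product with a Bernoulli shift. Let $(Z,\kappa)$ be the uniform Bernoulli shift on $\{0,1\}^\Gamma$. We claim that for every $\mu\in\Prob_\Gamma(X)$,
\begin{equation}\label{eq:product}
\hRok_\Gamma\big(X\times Z,\mu\times\kappa\mid\cA\vee\Borel(Z)\big)=0 .
\end{equation}
Since $\kappa$ is mixing, the ergodic components of $\mu\times\kappa$ are the products of $\kappa$ with the ergodic components of $\mu$. By (R1) we may thus assume that $\mu$ is ergodic. If its stabilizers are finite, then (i) and (R2) give generators of $X$ relative to $\cA$ with arbitrarily small entropy. Their pullbacks to $X\times Z$ prove \eqref{eq:product}. If its stabilizers are infinite, \eqref{eq:product} follows from (R3) applied to the factor $X\times Z\to X$.

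Now let $\mu\in\Prob_\Gamma(X)$ be arbitrary. By \eqref{eq:product}, (R2) and (S2),
\[
h^\Sigma_\Gamma(X\times Z,\mu\times\kappa)\le h^\Sigma_\Gamma(Y\times Z,\pi_*\mu\times\kappa).
\]
By (S3), $h^\Sigma_\Gamma(X,\mu)\le h^\Sigma_\Gamma(Y,\pi_*\mu)$. Taking the supremum over $\mu$ and using (S1) proves (ii).

(iii) By (ii) and (S1), $h_\Gamma(X)\le h_\Gamma(Y)$. The reverse inequality holds for every factor map between actions of an amenable group.
\end{proof}

Blanchard, Host and Ruette \cite{BHR} found one-sided asymptotic pairs in every $\ZZ$-system of positive entropy. Downarowicz and Wi\c{e}cek \cite{DW} obtained a version for amenable groups, along random orders. After passing to a factor, we get pairs that are asymptotic along the whole group.

\begin{cor}\label{cor:pairs}
Let $\Gamma$ be sofic, and let $\pi:X\to Y$ be a factor map with $h^\Sigma_\Gamma(X)>h^\Sigma_\Gamma(Y)$. Then there are a finite normal subgroup $N$, a function $f\in C(X)$ and points $x,x'\in X$ such that
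\[
\pi(x)=\pi(x'),\qquad f(x)\ne f(x'),\qquad f(gx)=f(gx')\ \text{ for all }g\notin N .
\]
In particular, the factor of $X$ given by $z\mapsto(f(gz))_{g\in\Gamma}$ contains two distinct points that differ in finitely many coordinates. Moreover, $(x,x')$ is not recurrent: it has a neighborhood in $X\times X$ that contains $(gx,gx')$ for only finitely many $g$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:relative}(ii), the action is not bilaterally predictable relative to $\pi$. Let $N$ and $f$ witness this. By the Stone--Weierstrass theorem, $f$ separates two points $x,x'$ that are separated neither by $\pi$ nor by any $f\circ g$ with $g\notin N$. The required neighborhood is $\{(z,z'):~f(z)\ne f(z')\}$.
\end{proof}

The same argument shows that an action is bilaterally predictable whenever every point of $X\times X$ is recurrent. This lets us see that the hypothesis of Theorem \ref{thm:simple} is strictly weaker than predictability from a semigroup, already for $\ZZ$.

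\begin{example}
King \cite{Ki} constructed a doubly minimal homeomorphism of the Cantor set. Every pair of points is two-sided recurrent for it \cite{We}, so it is bilaterally predictable. A subsemigroup of $\ZZ$ that omits $0$ lies in a half-line. A homeomorphism of the Cantor set that is predictable from a half-line is equicontinuous (see \cite[Section 1.1]{Ho1}), and King's example is not equicontinuous. So it is not predictable from any subsemigroup that omits $0$.
\end{example}

The next example shows that functions with infinitely many values are needed, even on a Cantor set.

\begin{example}\label{ex:BH}
By Boyle and Handelman \cite{BH}, there is a minimal homeomorphism $T$ of the Cantor set $X$ that has entropy $\log 2$ and is strongly orbit equivalent to the dyadic odometer. By \cite{GPS}, the quotient of $C(X,\ZZ)$ by the coboundaries is isomorphic to $\ZZ[1/2]$, with the constant $1$ mapped to $1$. So every locally constant $f$ has the form $c+\psi\circ T-\psi$ with $c\in\RR$ and $\psi\in C(X)$.

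Suppose that $f(T^nx)=f(T^nx')$ for all $n\ne0$, and put $d_n=\psi(T^nx)-\psi(T^nx')$. Then $d_n=d_1$ for $n\ge1$, and $d_n=d_0$ for $n\le0$. By minimality, the supremum of $\psi$ along any half-orbit is $\max\psi$. Hence $d_0=d_1=0$, and $f(x)-f(x')=d_1-d_0=0$. Thus every locally constant function is determined by its other translates, although the entropy is positive.

In this system no non-constant $f\in C(X)$ has independent translates under an invariant measure. Indeed, invariant measures have full support, so $X$ would factor onto $f(X)^\ZZ$. Finiteness of the entropy would force $f(X)$ to be finite. Then $f$ would be locally constant, contradicting the previous paragraph.
\end{example}

\begin{remark}
The finite normal subgroups cannot be left out of the hypothesis. Let $\ZZ\times\ZZ/2\ZZ$ act on $\{0,1\}^\ZZ$ through its first factor. The entropy is $\frac12\log2$, yet every $f$ equals $f\circ g$ for the element $g$ of order two. Likewise, the action of $\ZZ^2$ on $\{0,1\}^\ZZ$ through one coordinate is bilaterally predictable and has a measure of positive Rokhlin entropy. So the assumption on stabilizers in Theorem \ref{thm:relative}(i) is needed.
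\end{remark}

Our argument depends on the generator theorem for Rokhlin entropy, and it leaves the following open.

\begin{question}
Can a bilaterally predictable action of a non-amenable group have positive naive topological entropy?
\end{question}

\end{document}
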